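\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GLt}{\widetilde{\mathrm{GL}}{}_2^+(\mathbf{R})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Forg}{Forg}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
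\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title[Semistable objects in Enriques categories]{Existence of semistable objects in the Enriques categories of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Perry, Pertusi, and Zhao that every
numerical class in the Kuznetsov component of a quartic double solid or a
Gushel--Mukai threefold is represented by a semistable object. It consists of one
extremal argument and the computation of a few Ext groups for two explicit
objects. We also recover the generic smoothness and projectivity of the moduli
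spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary solution to the nonemptiness problem for moduli
spaces of semistable objects in two families of Enriques categories. The ground
field is $\bC$ throughout.

\subsection{Kuznetsov components of Fano threefolds}

A \emph{quartic double solid} is a double cover $Y \to \bP^3$ whose branch locus
is a smooth quartic surface. Write $H$ for the pullback of the hyperplane class,
and set $\Ku(Y) = \langle \cO_Y, \cO_Y(H) \rangle^{\perp} \subset \Db(Y)$. By
\cite[Proposition 3.9]{Kuz09}, the group $\Knum(\Ku(Y))$ has a basis
$\mu_1, \mu_2$ with
\begin{equation}\label{eq-mu}
\ch(\mu_1) = 1 - \tfrac12 H^2, \qquad
\ch(\mu_2) = H - \tfrac12 H^2 - \tfrac23 \mathrm{pt}, \qquad
(\chi(\mu_i,\mu_j)) = \begin{pmatrix} -1 & -1 \\ -1 & -2 \end{pmatrix}.
\end{equation}

A \emph{Gushel--Mukai (GM) threefold} $X$ is a smooth threefold which is either a
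quadric section of $\Gr(2,5) \cap \bP^7$ (the \emph{ordinary} case), or a double
cover of $\Gr(2,5) \cap \bP^6$ branched in a quadric section (the \emph{special}
case). Write $H = -K_X$ and $\cU$ for the pullbacks of the Pl\"ucker class and of
the tautological subbundle, and set
$\Ku(X) = \langle \cO_X, \cU^{\vee} \rangle^{\perp}$. By the same reference,
$\Knum(\Ku(X))$ has a basis $\kappa_1, \kappa_2$ with
\begin{equation}\label{eq-kappa}
\ch(\kappa_1) = 1 - \tfrac15 H^2, \qquad
\ch(\kappa_2) = 2 - H + \tfrac56 \mathrm{pt}, \qquad
(\chi(\kappa_i,\kappa_j)) = \begin{pmatrix} -1 & 0 \\ 0 & -1 \end{pmatrix}.
\end{equation}
In both cases a numerical class is determined by its rank and first Chern class.

A stability condition is \emph{Serre invariant} if the Serre functor preserves its
$\GLt$-orbit. Both categories carry such stability conditions $\sigma$
\cite{BLMS, PY, PR}, and the $\sigma$-semistable objects of class $v$ have a good
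moduli space $M_{\sigma}(\Ku(-), v)$ \cite{BLMNPS}. We reprove the following two
results of Perry, Pertusi, and Zhao \cite[Theorems 1.1 and 1.3]{PPZ}.

\begin{theorem}\label{theorem-qds}
Fix a quartic double solid $Y$ and a Serre invariant stability condition $\sigma$
on $\Ku(Y)$.
\begin{enumerate}
\item\label{qds-1} For every $v \in \Knum(\Ku(Y))$ we have
$M_{\sigma}(\Ku(Y), v) \neq \varnothing$.
\item\label{qds-2} Suppose that $v = a\mu_1 + b\mu_2$ is primitive with $a$ odd,
and that $Y$ is generic. Then $M_{\sigma}(\Ku(Y), v)$ is smooth and projective, and
its dimension is $1 - \chi(v,v)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theorem-GM}
Fix a GM threefold $X$ and a Serre invariant stability condition $\sigma$ on
$\Ku(X)$.
\begin{enumerate}
\item\label{GM-1} For every $v \in \Knum(\Ku(X))$ we have
$M_{\sigma}(\Ku(X), v) \neq \varnothing$.
\item\label{GM-2} Suppose that $v$ is primitive and that $X$ is generic. Then
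$M_{\sigma}(\Ku(X), v)$ is smooth and projective, and its dimension is
$1 - \chi(v,v)$.
\end{enumerate}
\end{theorem}

We prove the second parts with both meanings of ``generic'': a very general
threefold works for all the classes $v$ in question at once, and for a fixed $v$ a
dense Zariski open set of threefolds works.

\subsection{A criterion for Enriques categories}

Let $\cC$ be a $\bC$-linear triangulated category in which
$\Ext^{\bullet}(E,F) = \bigoplus_i \Ext^i(E,F)$ is always finite-dimensional.
Assume:
\begin{itemize}
\item[(C1)] $\cC$ has a Serre functor $\tau \circ [2]$ with $\tau^2 \simeq \id$.
\item[(C2)] $\Knum(\cC)$, with the pairing $u \cdot w = -\chi(u,w)$, is isomorphic
to $\bZ^2$ with the standard dot product.
\end{itemize}
Both Kuznetsov components have these properties. For (C1) see
\cite[Corollary 4.6]{Kuz19} and \cite[Proposition 2.6]{KP18}. For (C2), use the
orthonormal bases $\mu_1, \mu_1 - \mu_2$ and $\kappa_1, \kappa_2$.

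\begin{theorem}\label{theorem-criterion}
Let $\cC$ satisfy \textup{(C1)} and \textup{(C2)}. Suppose there are objects
$A, B \in \cC$ whose classes form an orthonormal basis and which satisfy
\begin{equation*}
\dim \Ext^1(A,A) \leq 3, \qquad \dim \Ext^1(B,B) \leq 3, \qquad
\Ext^{\bullet}(B,A) \neq 0.
\end{equation*}
Then for any Serre invariant stability condition on $\cC$, every nonzero element of
$\Knum(\cC)$ is the class of a semistable object, and every semistable object of
primitive class is stable.
\end{theorem}

The idea is to take an object of class $v$ which is as close to semistable as
possible. If it had a destabilizing triangle $G \to E \to F$, then a nonsplit
extension $F \to E' \to G$ in the opposite order would be closer still.

The hypotheses on $A$ and $B$ do not involve a stability condition, and we check
them by hand. On a quartic double solid the objects come from two disjoint lines in
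a hyperplane section. On a GM threefold, ordinary or special, they are the
projections of $\cU$ and of the structure sheaf of any line.

\subsection{Related work}

The proof of nonemptiness in \cite{PPZ} specializes to a threefold whose K3 cover
has suitable extra classes, applies the existence theorem for stable objects on K3
surfaces, and deforms back using relative moduli spaces.

The closest work to this one is that of Li, Lin, Pertusi, and Zhao \cite{LLPZ}.
They found a much more direct proof, which covers further Fano threefolds and was
later applied to cubic fivefolds \cite{Liu}. They show that a nonsplit extension of
two stable objects whose classes span an empty lattice triangle is stable
\cite[Lemma 2.12]{LLPZ}. An induction over the lattice
\cite[Proposition 2.14]{LLPZ} then reduces the problem to moduli spaces of small
dimension. The idea of using the sign of the Euler form to produce extensions is
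taken from their paper. Our proof differs in two ways. First, the extremal argument
treats all classes in a quadrant at once, primitive or not, so it needs neither a
decomposition of lattice vectors nor an induction. Second, an induction driven by
the Euler form has to be supplied with stable objects for the classes with
$v \cdot v \in \{1,2\}$, of which there are four up to sign. Here two objects and
one nonzero morphism suffice. The existence proof uses no tilt stability, no
description of any moduli space, and no uniqueness theorem for Serre invariant
stability conditions.

Several other ingredients are not new. Reversing an extension is modeled on the
classical fact that Harder--Narasimhan polygons rise under specialization
\cite{Shatz}. Lemmas~\ref{lemma-mukai} and~\ref{lemma-small} descend from
\cite{Mukai}, and versions for Kuznetsov components are in
\cite{PY, Zhang, JLLZ, FP}; we include the proofs. Objects with small $\Ext^1$ and
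nonzero maps between them are used in \cite{FP, FLM} to compare stability
conditions. The particular objects we use are also familiar, up to duality and
mutation, from \cite{PY, Zhang, JLLZ}.

For generic smoothness we follow the plan of \cite{PPZ}, which is to exclude
$\tau$-fixed objects, and we deduce projectivity from the same criterion. For
quartic double solids we replace the equivalence with the derived category of the
branch surface by a parity count for $c_2$. For GM threefolds we keep the K3 cover,
but replace a Riemann--Roch computation by a comparison of determinants. The
application to GM fourfolds in \cite{PPZ} is not treated here.

\subsection{Organization of the paper}

The lemmas on Serre invariant stability conditions are in \S\ref{section-stability}.
In \S\ref{section-moduli} we prove Theorem~\ref{theorem-criterion} and a smoothness
criterion. Theorems~\ref{theorem-qds} and~\ref{theorem-GM} are deduced in
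\S\ref{section-qds} and \S\ref{section-GM}.

\subsection{Conventions}

Functors, including the dual $(-)^{\vee}$, are derived. We write $\ext^i$ and $\hom$
for the dimensions of $\Ext^i$ and $\Hom$. A stability condition
$\sigma = (\cP, Z)$ \cite{Bridgeland} is numerical and has the support property. In
particular, the category $\cP(\phi)$ of semistable objects of phase $\phi$ is
abelian of finite length, and its simple objects are the stable ones. The class
$v = 0$ is represented by the zero object, and we ignore it from now on.

\section{Stability conditions}\label{section-stability}

In this section $\cC$ satisfies (C1) and (C2), and $\sigma = (\cP, Z)$ is a Serre
invariant stability condition on $\cC$.

\subsection{Serre invariance}

The involution $\tau$ acts trivially on $\Knum(\cC)$, because
$\chi(u, \tau w) = \chi(w,u) = \chi(u,w)$ for all $u,w$. It also preserves each
$\cP(\phi)$. Indeed, $\tau \cP(\phi) = \cP(g(\phi))$ for an increasing function
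$g$. If $\cP(\phi) \neq 0$, then $\tau^2 \simeq \id$ gives $g(g(\phi)) = \phi$, and
hence $g(\phi) = \phi$.

Serre duality reads $\Ext^i(E,F) \cong \Ext^{2-i}(F, \tau E)^{\vee}$. Thus for
$E \in \cP(\phi)$ and $F \in \cP(\psi)$ we have
\begin{equation}\label{eq-range}
\Ext^i(E,F) = 0 \quad \text{unless} \quad \phi - \psi \leq i \leq \phi - \psi + 2.
\end{equation}

By the \emph{HN triangle} of an object $E \neq 0$ we mean the exact triangle
$G \to E \to F$ in which $G$ is the Harder--Narasimhan (HN) factor of largest
phase. The HN factors of $F$ and of $\tau F$ have smaller phase than $G$, so
\begin{equation}\label{eq-orthogonal}
\Hom(G,F) = \Hom(G, \tau F) = 0.
\end{equation}

\subsection{Objects with few self-extensions}

\begin{lemma}\label{lemma-mukai}
For any exact triangle $G \to E \to F$ satisfying \eqref{eq-orthogonal}, we have
\begin{equation*}
\ext^1(G,G) + \ext^1(F,F) \leq \ext^1(E,E).
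\end{equation*}
\end{lemma}

\begin{proof}
Consider the space $N$ of maps $E \to E[1]$ for which the composite
$G \to E \to E[1] \to F[1]$ vanishes. Such a map induces maps $G \to G[1]$ and
$F \to F[1]$, which are unique because $\Hom(G,F) = 0$. This defines a linear map
$N \to \Ext^1(G,G) \oplus \Ext^1(F,F)$. Since
$\Hom(F, G[2]) \cong \Hom(G, \tau F)^{\vee} = 0$, any pair of maps $G \to G[1]$ and
$F \to F[1]$ commutes with the connecting morphism, and so extends to a morphism of
triangles. Hence our linear map is surjective.
\end{proof}

\begin{lemma}\label{lemma-small}
An object $E \in \cC$ of primitive class with $\ext^1(E,E) \leq 3$ is stable.
\end{lemma}

\begin{proof}
A semistable object $G \neq 0$ has nonzero class, so \eqref{eq-range} gives
\begin{equation*}
\ext^1(G,G) = \hom(G,G) + \ext^2(G,G) + [G] \cdot [G] \geq 2.
\end{equation*}
Applying Lemma~\ref{lemma-mukai} to HN triangles, we get $\ext^1 \geq 2$ for every
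nonzero object. By the same lemma, $F = 0$ in any triangle $G \to E \to F$ which
satisfies \eqref{eq-orthogonal} and has $G \neq 0$. In particular $E$ is
semistable, say of phase $\phi$.

Choose a stable subobject $T \subset E$ in $\cP(\phi)$. Let $G \subset E$ be
maximal among the subobjects all of whose Jordan--H\"older factors have class
$[T]$, and set $F = E/G$. Then $F$ has no stable subobject of class $[T]$, and
neither has $\tau F$. So \eqref{eq-orthogonal} holds, and $F = 0$. Thus
$[E] = n[T]$, where $n$ is the length of $E$, and primitivity forces $n = 1$.
\end{proof}

\section{Structure of moduli spaces}\label{section-moduli}

\subsection{Nonemptiness criterion}

We keep the assumptions of \S\ref{section-stability}. The next proposition is the
main step.

\begin{proposition}\label{proposition-quadrant}
Let $A \in \cP(\alpha)$ and $B \in \cP(\beta)$, where $\alpha < \beta < \alpha + 1$.
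Assume that $[A], [B]$ is an orthonormal basis and that $\Ext^1(B,A) \neq 0$. Then
every nonzero $v = p[A] + q[B]$ with $p, q \geq 0$ is the class of a semistable
object.
\end{proposition}

\begin{proof}
The numbers $Z(A)$ and $Z(B)$ are linearly independent over $\bR$. Hence the class
of a nonzero object of $\cP([\alpha, \beta])$ is a nonzero element of the quadrant
$\bZ_{\geq 0}[A] + \bZ_{\geq 0}[B]$.

Consider the objects $E \in \cP([\alpha,\beta])$ of class $v$, for instance
$A^{\oplus p} \oplus B^{\oplus q}$, together with their HN triangles
$G \to E \to F$. Both $[G]$ and $v - [G] = [F]$ lie in the quadrant, so only
finitely many classes $[G]$ occur. Choose $E$ so that the phase $\phi$ of $G$ is
minimal and, subject to this, $|Z(G)|$ is minimal. We show that $E$ is semistable.
Suppose instead that $F \neq 0$.

We may assume that $\Ext^1(G,F) \neq 0$. Indeed, by \eqref{eq-range} the group
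$\Ext^i(G,F)$ vanishes for $i \neq 1,2$, so
$\ext^1(G,F) \geq [G] \cdot [F] \geq 0$. If $[G] \cdot [F] = 0$, then these classes
lie on different edges of the quadrant. As $\phi > \alpha$, this means
$[G] = q[B]$ and $[F] = p[A]$ with $p,q > 0$. In that case
$E = A^{\oplus p} \oplus B^{\oplus q}$ is also a minimal choice, and it has
$\Ext^1(G,F) = \Ext^1(B^{\oplus q}, A^{\oplus p}) \neq 0$.

Now take a nonsplit triangle
\begin{equation}\label{eq-reverse}
F \to E' \to G,
\end{equation}
and let $G' \to E' \to F'$ be the HN triangle of $E'$. The object $E'$ has class $v$
and lies in $\cP([\alpha, \phi])$. By minimality, $G'$ has phase $\phi$ and
$|Z(G')| \geq |Z(G)|$. For $T \in \cP(\phi)$, both maps
\begin{equation*}
\Hom(T, G') \to \Hom(T, E') \to \Hom(T, G)
\end{equation*}
are injective, since $\Hom(T, F'[-1]) = \Hom(T,F) = 0$. So the composite
$G' \to E' \to G$ is a monomorphism in $\cP(\phi)$, and $|Z(G')| \geq |Z(G)|$ makes
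it an isomorphism. This splits \eqref{eq-reverse}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-criterion}]
By Lemma~\ref{lemma-small}, $A$ and $B$ are stable. After shifting $B$, their phases
satisfy $\alpha \leq \beta < \alpha + 1$. We have $\Hom(B,A) = 0$, since $A$ and $B$
are stable and not isomorphic. By \eqref{eq-range}, $\Ext^i(B,A)$ therefore vanishes
for $i \neq 1,2$. As $\chi(B,A) = 0$ and $\Ext^{\bullet}(B,A) \neq 0$, both
remaining groups are nonzero:
\begin{equation*}
\Ext^1(B,A) \neq 0, \qquad
\Ext^1(A[1], \tau B) = \Hom(A, \tau B) \cong \Ext^2(B,A)^{\vee} \neq 0.
\end{equation*}
The stable objects $A$ and $\tau B$ have different classes, so a nonzero map
$A \to \tau B$ forces $\alpha < \beta$.

Proposition~\ref{proposition-quadrant} now applies to the pairs $(A,B)$ and
$(\tau B, A[1])$. This covers the classes $p[A] + q[B]$ with $q \geq 0$, and the
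shift $[1]$ gives the others. Finally, $Z$ is injective on
$\Knum(\cC) \otimes \bR$. So if a semistable object has primitive class $v$, the
classes of its Jordan--H\"older factors are positive integer multiples of $v$, and
there is only one factor.
\end{proof}

\subsection{A smoothness criterion}

This subsection is needed only for the second parts of Theorems~\ref{theorem-qds}
and~\ref{theorem-GM}. Let $X$ be a quartic double solid or a GM threefold, and let
$\sigma$ be a Serre invariant stability condition on $\Ku(X)$. By
\cite{PY, FP, JLLZ, PR}, $\sigma$ lies in the $\GLt$-orbit of the stability
conditions of \cite{BLMS}. The general theory of moduli spaces therefore applies,
and we use it in the following form.
\begin{itemize}
\item[(M1)] The semistable objects of class $v$ and fixed phase form an open
substack $\cM_{\sigma}(\Ku(X), v)$ of the stack of complexes on $X$
\cite[Theorem 21.24]{BLMNPS}. At a point $E$, the tangent space is $\Ext^1(E,E)$ and
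obstructions lie in $\Ext^2(E,E)$ \cite[Theorem 3.1.1]{Lieblich}.
\item[(M2)] If all these objects are stable, then the stack is a
$\mathbf{G}_m$-gerbe over the proper algebraic space $M_{\sigma}(\Ku(X), v)$, and
this space carries a real divisor class $\ell$ of positive degree on every curve
\cite{BM}, \cite[Theorems 21.24 and 21.25]{BLMNPS}.
\item[(M3)] For a family of such threefolds over a smooth variety $S$, these stacks
are the fibers of a stack which is of finite type and universally closed over $S$
\cite[Theorems 21.24 and 23.1, Proposition 25.3]{BLMNPS}.
\end{itemize}

\begin{lemma}\label{lemma-smooth}
Fix one of the two families of threefolds and a class $v$. Assume that semistable
objects of class $v$ are stable on every member, and that on a very general member
none of them satisfies $\tau E \cong E$. Then $M_{\sigma}(\Ku(X), v)$ is smooth and
projective of dimension $1 - \chi(v,v)$ for $X$ in a dense Zariski open set.
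\end{lemma}

\begin{proof}
If $E$ is stable, then $\tau E$ is stable of the same phase. So
$\Ext^2(E,E) \cong \Hom(E, \tau E)^{\vee}$ vanishes unless $\tau E \cong E$.
Parameterize the threefolds by an open subset $S$ of an affine space of equations.
In the stack of (M3), the locus where $\Ext^2(E,E) \neq 0$ is closed by
semicontinuity. Its image in $S$ is closed and misses the very general point.

Take $X$ outside this image. By (M1), (M2), and \eqref{eq-range}, the moduli space
is smooth and proper of dimension $\ext^1(E,E) = 1 - \chi(v,v)$. By
\cite[Corollary 1.3]{VP}, a smooth proper algebraic space which is not projective
contains a curve $C$ with $-[C]$ in the closed cone of curves. The class $\ell$
rules this out.
\end{proof}

There are countably many classes $v$, so a very general threefold lies in all of the
open sets produced by the lemma.

\section{Quartic double solids}\label{section-qds}

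Let $f \colon Y \to \bP^3$ be a quartic double solid, with covering involution
$\iota$ and ramification divisor $R \in |2H|$. We have $K_Y = -2H$, $H^3 = 2$, and
$\mathrm{Pic}(Y) = \bZ H$. Moreover $\tau = \iota^*$ by
\cite[Corollary 4.6]{Kuz19}.

\subsection{Proof of Theorem~\ref{theorem-qds}\eqref{qds-1}}

The preimage $D \subset Y$ of a general plane is a del Pezzo surface of degree $2$
with $-K_D = H|_D$. It is a blowup of $\bP^2$ in seven points, so it contains two
disjoint $(-1)$-curves $L$ and $L'$. These have $H$-degree $1$. Set
\begin{equation*}
A = \cI_L, \qquad B = \cI_{L'}^{\vee}(-H).
\end{equation*}
An object $E$ lies in $\Ku(Y)$ exactly when
$\rH^{\bullet}(E) = \rH^{\bullet}(E(-H)) = 0$. This holds for $\cI_L$ and
$\cI_{L'}$, and by Serre duality the condition is preserved by
$E \mapsto E^{\vee}(-H)$. Thus $A, B \in \Ku(Y)$. Their ranks and first Chern
classes show that $[A] = \mu_1$ and $[B] = \mu_1 - \mu_2$, which is an orthonormal
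basis.

As $L$ has codimension $2$, we have $\Hom(\cI_L, \cO_Y) = \bC$. Hence
$\hom(A,A) = 1$ and $\ext^2(A,A) = \hom(\cI_L, \cI_{\iota(L)}) \leq 1$. Since $A$
and $\tau A$ are sheaves, $\Ext^i(A,A) = 0$ for $i \notin \{0,1,2\}$. So
$\chi(A,A) = -1$ gives $\ext^1(A,A) \leq 3$. Likewise
$\ext^1(B,B) = \ext^1(\cI_{L'}, \cI_{L'}) \leq 3$. Finally, $L$ and $L'$ are
disjoint, so
\begin{equation*}
\Hom(B,A) = \rH^0(Y, \cI_{L'} \otimes \cI_L(H)) = \rH^0(Y, \cI_{L \cup L'}(H)),
\end{equation*}
and this space contains the equation of $D$. Theorem~\ref{theorem-criterion}
applies. \qed

\subsection{Proof of Theorem~\ref{theorem-qds}\eqref{qds-2}}

Let $Y$ be very general, and let $E \cong \iota^*E$ be a stable object of class
$a\mu_1 + b\mu_2$. By Theorem~\ref{theorem-criterion} and Lemma~\ref{lemma-smooth},
it suffices to show that $a$ is even.

Since $H^3 = 2$, the function $\varepsilon(F) = c_2(F) \cdot H \bmod 2$ is additive
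on the Grothendieck group of $Y$. By \eqref{eq-mu} we have
$c_2(E) \cdot H = a + b + b^2$, so $\varepsilon(E) \equiv a$. The function
$\varepsilon$ vanishes on pullbacks from $\bP^3$, as $f$ has degree $2$. It also
vanishes on sheaves supported on $R$. Indeed, their classes are generated by
$[\cO_R] = [\cO_Y] - [\cO_Y(-2H)]$ and by the structure sheaves of points and curves
in $R$, and by the Noether--Lefschetz theorem all such curves have degree divisible
by $4$.

As $\Hom(E,E) = \bC$, we can rescale an isomorphism
$\theta \colon E \to \iota^*E$ so that $\iota^*\theta \circ \theta = \id$. This
makes each cohomology sheaf $\cF$ of $E$ equivariant. By \'etale descent, the
natural map $f^*((f_*\cF)^{\iota}) \to \cF$ is an isomorphism away from $R$.
Therefore $\varepsilon(\cF) = 0$ for each $\cF$, and so $\varepsilon(E) = 0$. \qed

\section{Gushel--Mukai threefolds}\label{section-GM}

\subsection{Preparation}

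Let $X$ be a GM threefold, with its map $\gamma \colon X \to \Gr(2,V)$, where
$\dim V = 5$. Let $\cQ = (V \otimes \cO_X)/\cU$. The pair $(\cO_X, \cU^{\vee})$ is
exceptional and $\rH^{\bullet}(\cU^{\vee}) = V^{\vee}$, in degree $0$
\cite[Proposition 2.3]{KP18}. For an exceptional object $E$, let $\rL_E(F)$ denote
the cone of the evaluation map $\Ext^{\bullet}(E,F) \otimes E \to F$. The functor
$\pr = \rL_{\cO_X} \circ \rL_{\cU^{\vee}}$ is left adjoint to the inclusion of
$\Ku(X)$, that is,
\begin{equation}\label{eq-adjoint}
\Ext^i(\pr(F), E) \cong \Ext^i(F,E) \qquad \text{for } F \in \Db(X),\ E \in \Ku(X).
\end{equation}

The anticanonical model $X \subset \bP^7$ contains a line \cite{Shokurov}. Fix any
such line $L$. Its normal bundle $N_L$ is a subbundle of $\cO_L(1)^{\oplus 6}$ of
rank $2$ and degree $-1$. The restrictions of $\cU^{\vee}$ and $\cQ$ to $L$ are
globally generated of degree $1$. Hence
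\begin{equation*}
\ext^1(\cO_L, \cO_L) = h^0(N_L) \leq 2, \qquad
\cU|_L \cong \cO_L \oplus \cO_L(-1), \qquad
\cQ|_L \cong \cO_L^{\oplus 2} \oplus \cO_L(1).
\end{equation*}
For a vector bundle $\cE$, Serre duality on $X$ identifies $\Ext^i(\cO_L, \cE)$
with the dual of $\rH^{3-i}(L, \cE^{\vee}|_L(-1))$. It follows that
\begin{equation}\label{eq-line}
\Ext^{\bullet}(\cO_L, \cO_X) = 0, \qquad \ext^2(\cO_L, \cU^{\vee}) = 1, \qquad
\ext^3(\cO_L, \cQ^{\vee}) = 1.
\end{equation}

\begin{lemma}\label{lemma-forms}
We have $\hom(\cU, \cQ^{\vee}) \leq 3$.
\end{lemma}

\begin{proof}
The sequence $0 \to \cQ^{\vee} \to V^{\vee} \otimes \cO_X \to \cU^{\vee} \to 0$
identifies $\Hom(\cU, \cQ^{\vee})$ with the space of bilinear forms on $V$ which
vanish on $\cU_x \times \cU_x$ for all $x \in X$. Every nonzero vector of $V$ lies
in some $\cU_x$. Indeed, the planes containing it form a $\bP^3 \subset \Gr(2,V)$,
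and $\gamma(X)$ is cut out of $\Gr(2,V)$ by three hypersurfaces. So these bilinear
forms are alternating: they are the linear forms on $\wedge^2 V$ which vanish on
$\gamma(X)$. Since $\gamma(X)$ spans a $\bP^7$ or a $\bP^6$ in $\bP^9$, they form a
space of dimension $2$ or $3$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem-GM}\eqref{GM-1}}\label{section-GM-1}

We apply Theorem~\ref{theorem-criterion} to
\begin{equation*}
A = \pr(\cU), \qquad B = \pr(\cO_L).
\end{equation*}

Since $\cU^{\vee}(K_X) \cong \cU$, Serre duality gives
$\Ext^{\bullet}(\cU^{\vee}, \cU) = \bC[-3]$. So there is a triangle
$\cU \to \rL_{\cU^{\vee}}(\cU) \to \cU^{\vee}[-2]$. As $\rL_{\cO_X}(\cU) = \cU$ and
$\rL_{\cO_X}(\cU^{\vee}) = \cQ^{\vee}[1]$, it yields a triangle
\begin{equation}\label{eq-A}
\cU \to A \to \cQ^{\vee}[-1].
\end{equation}
Thus $A$ has rank $-1$ and $c_1 = 0$, so $[A] = -\kappa_1$. The bundle $\cU$ is
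exceptional, so \eqref{eq-adjoint}, \eqref{eq-A}, and Lemma~\ref{lemma-forms} give
\begin{equation*}
\ext^1(A,A) = \ext^1(\cU, A) = \hom(\cU, \cQ^{\vee}) \leq 3.
\end{equation*}

Next, $\Ext^{\bullet}(\cU^{\vee}, \cO_L) = \rH^{\bullet}(\cU|_L) = \bC$. So
$B' = \rL_{\cU^{\vee}}(\cO_L)$ sits in a triangle
$\cO_L \to B' \to \cU^{\vee}[1]$, and $\chi(\cO_X, B') = 1 - 5 = -4$. Therefore
$B = \rL_{\cO_X}(B')$ has rank $2$ and $c_1 = -H$, so $[B] = \kappa_2$. The cone of
$B' \to B$ is a sum of shifts of $\cO_X$, so \eqref{eq-adjoint} and \eqref{eq-line}
give
\begin{equation*}
\ext^1(B,B) = \ext^1(\cO_L, B) = \ext^1(\cO_L, B')
\leq \ext^1(\cO_L, \cO_L) + \ext^2(\cO_L, \cU^{\vee}) \leq 3.
\end{equation*}

Finally, $\Ext^i(\cO_L, \cU) = 0$ for $i > 3$. So \eqref{eq-adjoint},
\eqref{eq-A}, and \eqref{eq-line} give
\begin{equation*}
\Ext^4(B,A) \cong \Ext^4(\cO_L, A) \cong \Ext^3(\cO_L, \cQ^{\vee}) \neq 0.
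\end{equation*}
All hypotheses of Theorem~\ref{theorem-criterion} hold. \qed

\subsection{Proof of Theorem~\ref{theorem-GM}\eqref{GM-2}}

Let $X$ be very general, and in particular ordinary. Let $E \cong \tau E$ be a
stable object. By Theorem~\ref{theorem-criterion} and Lemma~\ref{lemma-smooth}, it
suffices to show that $[E]$ is divisible by $2$.

The double cover $W$ of $\Gr(2,V) \cap \bP^7$ branched along $X$ is a very general
special GM fourfold. We use two facts about its Kuznetsov component.
\begin{itemize}
\item The involution $\tau$ generates a $\bZ/2$-action on $\Ku(X)$ whose equivariant
category is equivalent to $\Ku(W)$ \cite[\S8.2]{KP17},
\cite[Proposition 2.7]{KP18}.
\item All Hodge classes in $\rH^4(W, \mathbf{Q})$ come from $\Gr(2,V)$
\cite[Corollary 4.6]{DIM}. Consequently $\Knum(\Ku(W)) \cong \bZ^2$, with Euler form
$\mathrm{diag}(-2,-2)$ \cite[Proposition 2.25 and Lemma 2.27]{KP18}.
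\end{itemize}
The first provides a forgetful functor $\Forg \colon \Ku(W) \to \Ku(X)$ with a left
adjoint $\Inf$, such that $\Forg \circ \Inf \simeq \id \oplus \tau$. Since $\tau$
acts trivially on $\Knum(\Ku(X))$, the functor $\Inf$ multiplies the Euler form by
$2$. With $A$ and $B$ as in \S\ref{section-GM-1}, the classes of $\Inf(A)$ and
$\Inf(B)$ thus have Gram matrix $\mathrm{diag}(-2,-2)$. Comparing determinants with
the second fact, we see that they form a basis of $\Knum(\Ku(W))$.

As $\Hom(E,E) = \bC$, a suitable multiple of an isomorphism $E \to \tau E$ is a
linearization. So $E = \Forg(F)$ for some $F \in \Ku(W)$. Writing
$[F] = m[\Inf(A)] + n[\Inf(B)]$, we obtain $[E] = 2m[A] + 2n[B]$. \qed

\end{document}
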